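\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}
\newcommand{\cB}{\mathcal B}

\begin{document}
\title[A Harnack inequality in the initial datum]{The porous medium equation on manifolds with nonnegative Ricci curvature:\\ a Harnack inequality in the initial datum and sharp large time asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Porous medium equation, Ricci curvature, Harnack inequality, Barenblatt profile, free boundary, Wasserstein distance, Green function}

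\begin{abstract}
We determine the large time behaviour of the porous medium equation on an arbitrary complete noncompact manifold with nonnegative Ricci curvature. The main result is a Harnack inequality with respect to the initial datum: two compactly supported solutions of equal mass bound each other at every point, free boundary included, after a change of mass whose size is optimal. The constants depend only on the dimension and on the exponent. We deduce that every solution of finite mass converges to the fundamental solution, at an optimal rate. We then bound the distance to the explicit Barenblatt profile by the defect in the Bishop--Gromov inequality. Under maximal volume growth this gives the exact asymptotics of the solution and of its free boundary. When the volume is regularly varying of index $k>2$, solutions approach the $k$-dimensional Barenblatt profile if and only if the Green function has the $k$-dimensional asymptotics.
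\end{abstract}
\maketitle

\section{Introduction, preliminaries and statements of the main results}

We study nonnegative solutions of the porous medium equation (PME)
\begin{equation}\label{pme}
\begin{cases}
\partial_t u=\Delta (u^m) & \text{in } M\times(0,\infty),\\
u=\mu & \text{on } M\times\{0\},
\end{cases}
\end{equation}
where $m>1$ and $\mu$ is a finite measure. When $M=\mathbb R^n$, a central fact of the theory is that $u$ forgets everything about $\mu$ except its mass, and approaches the Barenblatt solution; see \cite{FK} and the monograph \cite{V}. Rates of convergence come from entropy methods \cite{CT,O}, and the free boundary at large times is described in \cite{CVW,KKV}. These results rely on the dilations, translations or reflections of $\mathbb R^n$.

On a manifold with $\Ric\ge0$ there are no such symmetries, but the \emph{linear} theory survives. The heat kernel $H$ is symmetric, so the Harnack inequality of Li and Yau \cite{LY} can be applied in the pole. It gives
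\begin{equation}\label{heat}
H(x,y,t)\le e^{C\lambda}H\big(x,y',(1+\lambda)t\big),\qquad \lambda=\frac{d(y,y')}{\sqrt t},
\end{equation}
for all $x\in M$. By superposition, every integrable solution approaches a multiple of $H$; see \cite{GPZ}. Under maximal volume growth, the exact asymptotics of $H$ and of the Green function were found by Li \cite{Li}, Colding and Minicozzi \cite{CM}, and Li, Tam and Wang \cite{LTW}.

For the PME on such manifolds, Grillo, Monticelli and Punzo \cite{GMP} proved existence and smoothing estimates by Green function methods, assuming noncollapsing and a uniform volume condition that implies nonparabolicity. They observed that the exponent of volume growth acts as an effective dimension in the decay rate. Their results were extended in \cite{CGM}. Upper bounds and propagation estimates are proved in \cite{GS,GSS}, the Aronson--B\'enilan inequality \cite{AB} in \cite{LNVV}, and Wasserstein contraction in \cite{St,OW,DMO}. To our knowledge, the existing literature gives neither the asymptotic profile, nor a sharp rate of convergence, nor the asymptotic position of the free boundary. The linear argument is not available, because the fundamental solution is not known to be symmetric and there is no superposition principle.

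We settle these questions with no noncollapsing or uniformity assumption. Our results are the following.
\begin{itemize}
\item A \emph{nonlinear version of \eqref{heat}}, valid for all compactly supported data and up to the free boundary; see Theorem \ref{main}. It implies that the arrival time of the free boundary is a Lipschitz function of the datum.
\item \emph{Convergence to the fundamental solution at the optimal rate}, for all finite measures and on every manifold with $\Ric\ge0$; see Theorem \ref{rate}.
\item \emph{Convergence to the explicit Barenblatt profile}, with an error controlled by the volume function alone; see Theorem \ref{BG}. This contains the nonlinear counterpart of Li's theorem.
\item A \emph{necessary and sufficient condition}, in terms of the Green function, for the effective dimension to govern the whole profile; see Theorem \ref{green}.
\end{itemize}
We have not found Theorem \ref{main} in the literature even for $M=\mathbb R^n$.

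The flow is nonexpansive for three distances: the Wasserstein distance, the $L^1$ distance, and the least change of mass that makes two solutions ordered. We show that, after a waiting time, each of them controls the other two \emph{linearly}. The hardest step goes from $L^1$ to pointwise order. It is a De Giorgi iteration in which the levels are solutions of increasing mass, and it uses no regularity of the free boundary. It is close in spirit to the proof of the boundary Harnack principle in \cite{DS}. The other steps use ideas from \cite{Lo,P}.

\subsection{Assumptions and notation}
Throughout, $M$ is a complete, connected, noncompact Riemannian manifold of dimension $n\ge2$ with $\Ric\ge0$, and $m>1$. We fix $o\in M$ and write $d(x)=d(x,o)$, $B_r=B_r(o)$ and $V(r)=\Vol(B_r)$. We set
\[
\beta=\frac1{n(m-1)+2},\qquad \alpha=n\beta,\qquad \kappa=(m-1)\alpha=1-2\beta .
\]
Given a mass $A>0$, the intrinsic time and length scales are
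\[
\tau(r)=r^2\left(\frac{V(r)}A\right)^{m-1},\qquad R=\tau^{-1}.
\]
For measures $\mu,\nu$ of mass $A$, we denote by $\|\mu-\nu\|$ the total variation norm and by $W_2(\mu,\nu)$ the quadratic Wasserstein distance between $\mu/A$ and $\nu/A$. Unless otherwise stated, constants depend only on $n$ and $m$.

\subsection{Solutions with measure data}
By the \emph{solution} $u(t)=S_t\mu$ of \eqref{pme} we mean the limit of the usual weak solutions with smooth, compactly supported, nonnegative data converging narrowly to $\mu$. Proposition \ref{exist} shows that the limit exists, does not depend on the approximation, and is continuous for $t>0$. For $L^1$ data it is the mild solution. The \emph{fundamental solution} of mass $A$ is $U(t)=S_t(A\delta_o)$.

If $v$ has datum $\nu$ and $\lambda\in\mathbb R$, then the solution with datum $e^\lambda\nu$ is
\[
v_\lambda(x,t):=e^{\lambda}\,v\big(x,e^{(m-1)\lambda}t\big).
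\]

\subsection{Main results}

\begin{theorem}[Harnack inequality in the initial datum]\label{main}
There exist $C,K\ge1$, depending only on $n$ and $m$, with the following property. Let $u,v$ be solutions whose data $\mu,\nu$ have mass $A$ and are supported in $\overline{B_r}$. Set
\[
D=\min\Big\{W_2(\mu,\nu),\ \frac rA\,\|\mu-\nu\|\Big\}.
\]
Then, for every $t\ge K\tau(r)$ and every $x\in M$,
\begin{equation}\label{harnack}
v_{-\lambda}(x,t)\le u(x,t)\le v_\lambda(x,t),\qquad\text{where }\ \lambda=\frac{CD}{R(t)}.
\end{equation}
For the same $t$, one has $\|u(t)-v(t)\|_1\le CAD/R(t)$.
\end{theorem}

Note that $D\le 2r$. Together with the usual $L^1$ contraction for $t<K\tau(r)$, the theorem gives, for such data,
\begin{equation}\label{strict}
\|S_t\mu-S_t\nu\|_1\le \frac{Cr}{R(t)}\,\|\mu-\nu\|\qquad\text{for all }t>0 .
\end{equation}

\begin{corollary}[Arrival times]\label{arrival}
In the setting of Theorem \ref{main}, let $T_\mu(x)=\inf\{t>0:u(x,t)>0\}$, and define $T_\nu$ in the same way. Then
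\[
\left|\log\frac{T_\mu(x)}{T_\nu(x)}\right|\le \frac{CD}{d(x)}\qquad\text{whenever } d(x)\ge Cr .
\]
\end{corollary}

\begin{theorem}[Convergence to the fundamental solution]\label{rate}
Let $u$ be the solution whose datum is any nonnegative measure $\mu$ of mass $A$. Then, for all $t>0$,
\[
\|u(t)-U(t)\|_1\le C\int_M\min\Big\{1,\frac{d(x)}{R(t)}\Big\}\,d\mu(x).
\]
In particular the left-hand side tends to zero, and it is $O(1/R(t))$ if $\mu$ has a finite first moment.
\end{theorem}

Both theorems are optimal; see Section \ref{opt}. We turn to the explicit profile. For real $k\in[1,n]$ let $\beta_k=1/(k(m-1)+2)$ and
\begin{equation}\label{profile}
\cB_k(x,t)=\left[\frac{(m-1)\beta_k}{2mt}\,\big(\ell_k(t)^2-d(x)^2\big)_+\right]^{\frac1{m-1}},
\end{equation}
where $\ell_k(t)>0$ is fixed by the condition $\int_M\cB_k(t)=A$. Thus $\ell_k$ is increasing and is determined by $V$. By volume doubling, $\ell_k\asymp R$.

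\begin{theorem}[Distance to the Barenblatt profile]\label{BG}
For all $t>0$,
\[
\|U(t)-\cB_n(t)\|_1\le \frac{CA}{\ell_n(t)}\int_0^{\ell_n(t)}\left(n-\frac{sV'(s)}{V(s)}\right)ds .
\]
In particular, suppose that $M$ has maximal volume growth, that is,
$\Theta:=\lim_{r\to\infty}V(r)/(\omega_nr^n)>0$, where $\omega_n$ is the volume of the Euclidean unit ball. Then $\|u(t)-\cB_n(t)\|_1\to0$ for every solution of mass $A$.
\end{theorem}

\begin{theorem}[A Green function criterion]\label{green}
Assume that, for some $k>2$, $V(sr)/V(r)\to s^k$ as $r\to\infty$ for every $s>0$. Let $G$ be the minimal positive Green function of $M$. The following are equivalent:
\begin{itemize}
\item[(i)] $G(o,x)\sim \dfrac{d(x)^2}{k(k-2)V(d(x))}$ as $d(x)\to\infty$;
\item[(ii)] $\|u(t)-\cB_k(t)\|_1\to0$ as $t\to\infty$, for every $m>1$ and every nonzero datum;
\item[(iii)] the same holds for one $m>1$ and one nonzero datum.
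\end{itemize}
\end{theorem}

\begin{corollary}[Uniform convergence and the free boundary]\label{shape}
Assume either that $\Theta>0$ and $k=n$, or that the conditions of Theorem \ref{green} hold. Let $\mu$ have mass $A$ and compact support. Then $V(R(t))\|u(t)-\cB_k(t)\|_\infty\to0$. Moreover, for every $\varepsilon\in(0,1)$ and all large $t$,
\begin{equation}\label{round}
B_{(1-\varepsilon)\ell_k(t)}\subset\{u(\cdot,t)>0\}\subset B_{(1+\varepsilon)\ell_k(t)}.
\end{equation}
If $\Theta>0$, then for every $x\in M$
\[
\lim_{t\to\infty}t^{\alpha}u(x,t)=b_0\Big(\frac A\Theta\Big)^{2\beta},\qquad
\lim_{t\to\infty}t^{-\beta}\ell_n(t)=l_0\Big(\frac A\Theta\Big)^{(m-1)\beta},
\]
where $b_0$ and $l_0$ are the height and the radius, at time $1$, of the Barenblatt solution of unit mass in $\mathbb R^n$.
\end{corollary}

No curvature decay and no uniqueness of the tangent cone at infinity is required.

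\subsection{Organization of the paper}
Section \ref{geo} collects the geometric tools and some examples. In Section \ref{apriori} we prove a priori estimates and construct the solutions. Section \ref{local} contains local estimates on the positivity set, and in Section \ref{three} we compare the three distances. The theorems are proved in Section \ref{proofs}. Section \ref{appl} contains the proofs of the corollaries and the discussion of optimality.

\section{Geometric setting and examples}\label{geo}

\subsection{Consequences of the curvature bound}
We use the following classical facts. None of them changes if the Riemannian measure is multiplied by a constant.
\begin{itemize}
\item[(G1)] The function $r\mapsto r^{-n}\Vol(B_r(x))$ is nonincreasing. Moreover $\Delta d(x,\cdot)^2\le2n$, in the sense of barriers and of distributions.
\item[(G2)] For every compact set $E$ and every $h>0$ there is a smooth $\zeta:M\to[0,1]$, equal to $1$ on $E$ and supported in the $h$-neighbourhood of $E$, with $|\nabla\zeta|^2+|\Delta\zeta|\le C(n)h^{-2}$; see \cite{CC,CN}.
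\item[(G3)] The Poincar\'e inequality $\int_{B_r}|\varphi-\fint_{B_r}\varphi|^2\le C(n)r^2\int_{B_r}|\nabla\varphi|^2$ holds.
\item[(G4)] There is $q=q(n)\in(0,1]$ such that, if $f\ge0$ is continuous and $\Delta f\le\theta$ in $B_1(x)$ for a constant $\theta\ge0$, then
$\big(\fint_{B_{1/2}(x)}f^q\big)^{1/q}\le C(n)\big(\inf_{B_{1/2}(x)}f+\theta\big)$.
\item[(G5)] Let $Q=B_{1/2}(x)\times(t-\frac12,t]$, $\Lambda^{-1}\le a\le\Lambda$ and $|X|\le\Lambda$. If $w\ge0$ is a continuous weak subsolution of $\partial_tw=\dive(a\nabla w+wX)$ in $Q$, then $w(x,t)\le C(n,\Lambda)\fint_Qw$.
\end{itemize}
Here (G3) is Buser's inequality, while (G4) and (G5) are Moser's estimates; see \cite{SC}. By (G1),
\begin{equation}\label{Rdoub}
s^{\beta}R(t)\le R(st)\le s^{1/2}R(t)\qquad\text{for } s\ge1,\ t>0 .
\end{equation}
Finally, if $\int^\infty r/V(r)\,dr<\infty$, as in Theorem \ref{green}, then $G$ exists and tends to zero at infinity \cite{LY}.

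\subsection{Optimal transport}
Let $f,g$ be bounded probability densities supported in a ball $B$. We recall some facts from \cite{CMS}; see also \cite[Chapters 11 and 14]{Vi}. There are locally semiconcave Kantorovich potentials $\varphi,\psi$ such that
\[
\varphi(x)+\psi(y)\le \tfrac12d(x,y)^2\ \text{ on }B\times B,\qquad \int\varphi f+\int\psi g=\tfrac12W_2(f,g)^2 .
\]
The maps $T_s=\exp(-s\nabla\varphi)$, $s\in[0,1]$, push $f$ to densities $f_s$, with $f_1=g$, and $\int|\nabla\varphi|^2f=W_2(f,g)^2$. At $f$-almost every point, $f=f_s(T_s)J_s$, where $s\mapsto\log J_s$ is concave, vanishes at $s=0$, and has derivative $-\Delta_a\varphi$ there. Here $\Delta_a\varphi$ is the absolutely continuous part of the measure $\Delta\varphi$, whose singular part is nonpositive.

Concavity gives $J_1^{1-m}\ge1+(m-1)\Delta_a\varphi$. Since $\int g^m=\int f^mJ_1^{1-m}$, for continuous $f$ we get
\begin{equation}\label{tangent}
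(m-1)\int f^m\,d(\Delta\varphi)\le\int g^m-\int f^m .
\end{equation}
Concavity also gives $f_s(T_s)\le f^{1-s}g(T_1)^s$. Differentiating $\int\Phi(T_s)f$ in $s$, we obtain Loeper's inequality \cite{Lo}: for $\Phi\in H^1(M)$,
\begin{equation}\label{loeper}
\Big|\int\Phi\,(f-g)\Big|\le\max\{\|f\|_\infty,\|g\|_\infty\}^{1/2}\,W_2(f,g)\,\|\nabla\Phi\|_2 .
\end{equation}

\subsection{Examples}
Theorem \ref{green} applies to the following manifolds.

\begin{example}
Let $M=\mathbb R^k\times N$, where $k\ge3$ and $N$ is compact with $\Ric_N\ge0$. Then $V(r)\sim\Vol(N)\omega_kr^k$, and (i) follows by separation of variables.
\end{example}

\begin{example}
Let $M$ be rotationally symmetric about $o$, with $V$ regularly varying of index $k>2$. Then $G(o,x)=\int_{d(x)}^\infty ds/V'(s)$. Since $V'$ is monotone, $V'(s)\sim kV(s)/s$, and (i) follows from Karamata's theorem. For instance, on a paraboloid of dimension $n\ge4$ all solutions, radial or not, approach the profile of dimension $k=(n+1)/2$.
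\end{example}

\section{A priori estimates and existence of solutions}\label{apriori}

The arguments of this section are largely standard. We give them because we need constants that do not depend on $M$.

\subsection{Regular solutions}
Let $0\le u_0\in C_c^\infty(M)$. Solving Dirichlet problems on an exhaustion of $M$, we get a smooth solution $u^{(\varepsilon)}$ with datum $u_0+\varepsilon$ and $\varepsilon\le u^{(\varepsilon)}\le\|u_0\|_\infty+\varepsilon$. By the local H\"older estimates \cite{DGV}, as $\varepsilon\downarrow0$ these functions decrease locally uniformly to a continuous weak solution $u$, which is smooth where it is positive. We call $u$ a \emph{regular solution}. Any two of them satisfy Kato's inequality
\begin{equation}\label{kato}
\partial_t(u-v)_+\le\Delta(u^m-v^m)_+\qquad\text{in the sense of distributions}.
\end{equation}

Where it is positive, the pressure $p=\frac m{m-1}u^{m-1}$ solves $\partial_tp=(m-1)p\Delta p+|\nabla p|^2$. By \cite[Section 3]{LNVV}, bounded positive smooth solutions satisfy $|\nabla p|^2-\partial_tp\le\kappa p/t$. Integrating along geodesics and letting $\varepsilon\to0$, we find that
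\begin{equation}\label{AB}
\Delta p(\cdot,t)\ge-\frac\alpha t,\qquad
p(y,t)\ge\Big(\frac st\Big)^{\kappa}p(x,s)-\frac{d(x,y)^2}{4(t-s)}\quad\text{for } 0<s<t .
\end{equation}
In particular $t^\alpha u$ is nondecreasing in $t$. Equivalently,
\begin{equation}\label{gain}
u_{\lambda+\sigma}\ge e^{2\beta\sigma}u_\lambda\qquad\text{for }\lambda\in\mathbb R,\ \sigma\ge0 .
\end{equation}

\begin{lemma}\label{propag}
There is $c_0>0$ with the following property. If $u(\cdot,s)=0$ on $\overline{B_\rho(x)}$, $p\le P$ on $\overline{B_\rho(x)}\times[s,t]$, and $P(t-s)\le c_0\rho^2$, then $u(x,t)=0$.
\end{lemma}

\begin{proof}
Let $C_0=2n(m-1)+4$ and $c_0=1/(4C_0)$. The solution of $a'=C_0a^2$, $a(s)=2P/\rho^2$ exists on $[s,t]$. By (G1), for $\eta>0$ the function $a\,(d(x,\cdot)^2+\eta)$ is a strict supersolution of the pressure equation in the barrier sense. For small $\varepsilon$ it exceeds the pressure of $u^{(\varepsilon)}$ on the parabolic boundary of the cylinder, and hence inside. Let $\varepsilon\to0$ and then $\eta\to0$.
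\end{proof}

Regular solutions therefore have compact support at all times, and conserve their mass $A$. By \eqref{kato}, which also holds for constant $v$, both $\|(u-v)_+(t)\|_1$ and $\|u(t)\|_\infty$ are nonincreasing. The monotonicity of $t^\alpha u$ gives
\begin{equation}\label{time}
\|u(t)-u(s)\|_1\le2A\big(1-(s/t)^\alpha\big)\qquad\text{for } 0<s<t .
\end{equation}

\begin{lemma}\label{basic}
Let $u,v$ be regular solutions of mass $A$. Then:
\begin{itemize}
\item[i)] $u(x,t)\Vol\big(B_{\sqrt{t\,p(x,t)}}(x)\big)\le CA$;
\item[ii)] $\|\nabla u^{m-1/2}(t)\|_2^2\le Ct^{-1}\int u^m(t)$;
\item[iii)] $W_2(u(t),v(t))$ is nonincreasing.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{AB}, $p(\cdot,2t)\ge p(x,t)/4$ on the ball in i). Conservation of mass gives i).

For a positive solution and a cut-off $\zeta$ we have $\int\zeta u|\nabla p|^2=-\int\zeta u^m\Delta p+\frac m{2m-1}\int u^{2m-1}\Delta\zeta$. Apply this to $u^{(\varepsilon)}$ with $\zeta=1$ near $\supp u(t)$, use \eqref{AB}, and let $\varepsilon\to0$. This gives ii).

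Property iii) is the contraction of \cite{O,St,OW}. To prove it here, let $A=1$, put $F=\frac12W_2(u,v)^2$, and take potentials $\varphi,\psi$ for $(u(t),v(t))$ on a large ball. For $s<t$, duality yields
\[
F(t)-F(s)\le\int_s^t\Big(\int u^m\,d(\Delta\varphi)+\int v^m\,d(\Delta\psi)\Big)ds' .
\]
Divide by $t-s$, let $s\uparrow t$, and apply \eqref{tangent} to both terms. The upper left derivative of the continuous function $F$ is thus nonpositive everywhere.
\end{proof}

\subsection{Normalization}
Given $\rho>0$, we may replace the metric $g$ by $\rho^{-2}g$, the measure by $\Vol/V(\rho)$, and a solution $u$ of mass $A$ by
\[
\frac{V(\rho)}A\,u\big(x,\tau(\rho)t\big).
\]
This preserves the equation and makes $V(1)=A=R(1)=1$. We call this \emph{normalizing at scale $\rho$}. A solution is \emph{normalized} if $V(1)=A=1$ and its datum is supported in $\overline{B_1}$. When $V(1)=1$, (G1) gives
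\begin{equation}\label{vol}
V(L)\le L^n,\qquad \Vol(B_h(x))\ge (L+1)^{-n}h^n\qquad\text{for } x\in \overline{B_L},\ h\le1\le L .
\end{equation}

\begin{lemma}\label{size}
There is $L_0\ge2$ such that every normalized regular solution has the following properties:
\begin{itemize}
\item[i)] $\supp u(t)\subset B_{L_0\max\{1,R(t)\}}$ for all $t>0$;
\item[ii)] $u(x,t)\le C\max\{1,t^{-\alpha}\}$ for all $x\in M$, $t>0$;
\item[iii)] for every $L$ there is $K_L=K_L(n,m,L)\ge2$ such that $p(x,t)\ge1/t$ for $x\in B_L$, $t\ge K_L$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{basic}-i) and \eqref{vol},
\begin{equation}\label{locsup}
p(x,t)\le C(L)\,t^{-\kappa}\qquad\text{for }x\in \overline{B_L},\ t\le1 .
\end{equation}
Let $r(t)$ be the least $r\ge1$ with $\supp u(t)\subset\overline{B_r}$. Lemma \ref{propag} gives $r(t)\le r(s)+C\sqrt{(t-s)\|p(s)\|_\infty}$. Hence $r(0^+)=1$, and $r(2s)\le r(s)+Cs^\beta$ whenever $s\le1$ and $r(s)\le2$. Summing over dyadic times, we find $t_*\in(0,1)$ such that $r(t)<2$ for $t\le t_*$. Apply this after normalizing at scale $\max\{1,R(t/t_*)\}$. By \eqref{Rdoub} we get i), with $L_0=2t_*^{-1/2}$. Then ii) follows from \eqref{locsup}.

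By i) and \eqref{vol}, $p(y,1)\ge c$ at some $y\in B_{L_0}$. So \eqref{AB} gives $p(x,t)\ge ct^{-\kappa}-(L+L_0)^2/(4(t-1))$ on $B_L$. Since $\kappa<1$, iii) follows.
\end{proof}

\subsection{Measure data}

\begin{proposition}\label{exist}
Let $u_j$ be regular solutions whose data converge narrowly to a finite measure $\mu$. Then $u_j$ converges locally uniformly in $M\times(0,\infty)$, and in $L^1(M)$ at each $t>0$, to a weak solution $u$ that depends only on $\mu$. Moreover $u(t)\to\mu$ narrowly as $t\to0$.
\end{proposition}

\begin{proof}
We may assume $\mu\neq0$. Fix $\eta>0$. Multiply the data by a fixed large cut-off and adjust their masses. For large $i,j$ this changes the data of $u_i,u_j$ by at most $\eta$ in $L^1$, and produces data of equal mass at $W_2$ distance at most $\eta$. By the two contraction properties, $u_j(t)$ is a Cauchy sequence for the bounded Lipschitz distance, uniformly in $t\ge0$. Hence it converges narrowly, and the limit has initial trace $\mu$. Interlacing two sequences shows that the limit depends only on $\mu$. Lemma \ref{basic}-i) and the local H\"older estimates give locally uniform convergence, and Scheff\'e's lemma gives convergence in $L^1$.
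\end{proof}

The same argument shows that $S_t$ is narrowly continuous, so that $S_{t+s}=S_tS_s$. By approximation, all solutions satisfy \eqref{kato}--\eqref{time}, the $L^1$ contraction, and Lemma \ref{propag} for $s>0$. Those with compactly supported data also satisfy Lemmas \ref{basic} and \ref{size}. From now on we drop the word ``regular''.

\section{Local estimates on the positivity set}\label{local}

We need an $L^1$--$L^\infty$ estimate for the \emph{difference} of two solutions. The constant may blow up at the free boundary, provided it does so like a power of $u$. The first step is a variant of the alternative used in the classical regularity theory \cite{CF,DGV}.

\begin{lemma}\label{flat}
For every $\varepsilon\in(0,\frac18]$ there are $c,N_0>0$, depending on $n,m,\varepsilon$, with the following property. Let $u$ be normalized, $t_0\ge1$, $h\in(0,1]$ and $p(x_0,t_0)>0$. Then there are $\rho,P>0$ such that
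\[
c\,h\,p(x_0,t_0)^{N_0}\le\rho\le h,\qquad \rho^2/P\le\tfrac14,
\]
and $(1-\varepsilon)P\le p\le P$ in $Q(\rho,P):=B_\rho(x_0)\times[t_0-\rho^2/P,t_0]$.
\end{lemma}

\begin{proof}
Let $\sigma>0$ be small, to be fixed at the end, and put $\theta=\sigma^{n/q}\le\sigma^2$, with $q$ as in (G4). Let $P_0=P_0(n,m)\ge1$ bound $p$ for $t\ge\frac12$. Define
\[
P_j=(1-\theta)^jP_0,\qquad \rho_j=\theta^{j+1}h,\qquad Q_j=Q(\rho_j,P_j).
\]
Note that $\rho_j^2/P_j\le\theta^2$. Since $p(x_0,t_0)>0$, there is a first $j\ge0$ with $\sup_{Q_{j+1}}p>P_{j+1}$. Then $p\le P_j$ in $Q_j$. We take $P=P_j$ and $\rho=\rho_{j+1}$. The bounds on $\rho$ hold with $N_0=\log\theta/\log(1-\theta)$, because $P_j\ge p(x_0,t_0)$. It remains to prove the lower bound on $p$.

Divide distances by $\rho_j$, pressures by $P_j$ and times by $\rho_j^2/P_j$. The equation and \eqref{AB} are unchanged. Now $t_0\ge\theta^{-2}$ and $p\le1$ in $B_1(x_0)\times[t_0-1,t_0]$. Also $p(y,s)>1-\theta$ for some $y\in B_\theta(x_0)$ and $s\in[t_0-\theta,t_0]$. The function $f=1-p(\cdot,s)$ satisfies $0\le f\le1$ and $\Delta f\le C\theta$ in $B_1(x_0)$. By (G4),
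\[
\fint_{B_{1/2}(x_0)}f\le C\theta^q=C\sigma^n .
\]

We carry this information backward in time. Let $\bar u$ be the density whose pressure is $1$. For $0\le u\le\bar u$, the quantities $1-p$, $\bar u-u$ and $\bar u^m-u^m$ are comparable. Let $\zeta$ be a cut-off from (G2), equal to $1$ on $B_{1/4}(x_0)$ and supported in $B_{1/2}(x_0)$. Put $Y(t)=\fint_{B_{1/2}(x_0)}(\bar u-u(t))\zeta^{2n}$. Since $|\Delta\zeta^{2n}|\le C\zeta^{2n-2}$, H\"older's inequality gives
\[
|Y'|=\Big|\fint_{B_{1/2}(x_0)}(\bar u^m-u^m)\Delta\zeta^{2n}\Big|\le CY^{1-1/n}\qquad\text{on }[t_0-1,t_0].
\]
Thus $Y^{1/n}$ is Lipschitz. From $Y(s)\le C\sigma^n$ we get $Y(t_0-\sigma)\le C\sigma^n$. By (G1), there is then a point $z\in B_{\sigma^{2/3}}(x_0)$ with $p(z,t_0-\sigma)\ge1-C\sigma^{n/3}$.

Finally we go forward by \eqref{AB}. For $x\in B_\theta(x_0)$ and $t\in[t_0-\theta^2,t_0]$,
\[
p(x,t)\ge(1-\sigma)(1-C\sigma^{n/3})-\frac{(2\sigma^{2/3})^2}{2\sigma}\ge1-C\sigma^{1/3}.
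\]
Here $C$ does not depend on $\sigma$, so we can choose $\sigma$ with $C\sigma^{1/3}\le\varepsilon$.
\end{proof}

\begin{proposition}\label{meanvalue}
There is $N\ge1$ with the following property. Let $u$ be normalized and let $v$ be a solution of any mass. Then, for all $x_0\in M$, $t_0\ge1$ and $h\in(0,1]$,
\begin{equation}\label{mv}
\big[u^N(u-v)_+\big](x_0,t_0)\le C\sup_{1/2\le s\le t_0}\ \fint_{B_h(x_0)}(u-v)_+(s).
\end{equation}
Moreover $u^N(\cdot,t_0)$ is $C$-Lipschitz on $M$.
\end{proposition}

\begin{proof}
We may assume $u(x_0,t_0)>0$. Apply Lemma \ref{flat} with a small $\varepsilon=\varepsilon(n,m)$, chosen below, and rescale so that $\rho=P=1$. Then $t_0\ge4$, and $1-\varepsilon\le p\le1$ in $B_1(x_0)\times[t_0-1,t_0]$. Let $Q=B_{1/2}(x_0)\times(t_0-\frac12,t_0]$.

\emph{Step 1: $|\nabla p|\le C$ in $Q$.} We use Bernstein's method. Put $a=(m-1)p$, $f=1-p$, $g=|\nabla p|^2$ and $\mathcal L=\partial_t-a\Delta-2\nabla p\cdot\nabla$. By Bochner's formula,
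\[
\mathcal Lg\le2(m-1)g\Delta p-2a|\nabla^2p|^2\le C_1g^2-a|\nabla^2p|^2,\qquad \mathcal Lf^2=2(f-a)g .
\]
Also $2a|\nabla f^2\cdot\nabla g|\le8afg|\nabla^2p|\le ag^2+16af^2|\nabla^2p|^2$. Hence $F=(16\varepsilon^2+f^2)g$ satisfies
\[
\mathcal LF\le(17C_1\varepsilon^2+2\varepsilon-a)g^2\le-cF^2
\]
once $\varepsilon$ is small. We fix such an $\varepsilon$, so that $F\asymp g$. Let $\chi=(t-t_0+1)\zeta^2$, where $\zeta$ is a cut-off equal to $1$ on $B_{1/2}(x_0)$ and supported in $B_1(x_0)$. At a positive maximum of $\chi F$,
\[
0\le\chi\mathcal LF+F\Big(\mathcal L\chi+2a\frac{|\nabla\chi|^2}\chi\Big)\le F\big(-c\chi F+C+C\sqrt{\chi F}\big).
\]
So $\chi F\le C$, as claimed.

\emph{Step 2: $(u-v)_+(x_0,t_0)\le CE$, where $E=\sup_{t_0-1\le s\le t_0}\fint_{B_1(x_0)}(u-v)_+(s)$.} Since $u(x_0,t_0)\le C$, we may assume that $E$ is smaller than a fixed constant. Then, at time $t_0-1$, the pressure of $v$ is at least $\frac34$ at some point of $B_{1/4}(x_0)$. By \eqref{AB}, it is at least $\frac9{16}-\frac9{32}$ in $Q$. Thus $w=u-v$ is smooth in $Q$, and
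\[
\partial_tw=\dive\big(mv^{m-1}\nabla w+m(u^{m-1}-v^{m-1})\nabla u\big).
\]
Where $w>0$ we have $c\le v\le u\le C$, and $|(u^{m-1}-v^{m-1})\nabla u|\le Cw$ by Step 1. So (G5) applies to $w_+$ and proves the claim.

In the original variables, $(u-v)_+(x_0,t_0)\le C\sup_s\fint_{B_\rho(x_0)}(u-v)_+(s)$ and $|\nabla p|(x_0,t_0)\le C/\rho$. By (G1),
\[
\frac{\Vol(B_h(x_0))}{\Vol(B_\rho(x_0))}\le\Big(\frac h\rho\Big)^n\le C\,p(x_0,t_0)^{-nN_0}.
\]
Since $u$ is bounded, \eqref{mv} follows for $N$ large. Taking $h=1$ gives the Lipschitz bound.
\end{proof}

\section{Comparison of three distances}\label{three}

In this section $u$ and $v$ are normalized solutions with data $\mu$ and $\nu$. We start with the key step.

\begin{proposition}[From $L^1$ to order]\label{order}
There are $C,K_1\ge1$ such that, with $\lambda=C\|u(\frac12)-v(\frac12)\|_1$,
\[
v_{-\lambda}\le u\le v_\lambda\qquad\text{in }M\times[K_1,\infty).
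\]
\end{proposition}

\begin{proof}
Let $\varepsilon=\|u(\frac12)-v(\frac12)\|_1\le2$. We may assume $\varepsilon>0$. It is enough to prove the upper bound. Indeed, exchanging $u$ and $v$ gives $v\le u_\lambda$ at large times $t$, which is the same as $v_{-\lambda}\le u$ at time $e^{(m-1)\lambda}t$, and $\lambda$ is bounded. By Lemma \ref{size}, fix $K$ such that $u(\cdot,K),v(\cdot,K)\ge c$ on $B_{L_0+2}$. Let $\Lambda$ be a large constant, chosen below.

Suppose first that $\Lambda\varepsilon>1$. When $e^{(m-1)\lambda}=K$ we have $v_\lambda(\cdot,1)\ge c$ on $B_{L_0}$. The function $u(\cdot,1)$ is bounded and supported in $B_{L_0}$. By \eqref{gain}, there is $\lambda_*=\lambda_*(n,m)$ with $u\le v_{\lambda_*}$ at time $1$, and hence afterwards. Since $\lambda_*\le\lambda_*\Lambda\varepsilon$, this case is settled.

Now suppose that $\lambda:=\Lambda\varepsilon\le1$. By \eqref{gain}, for $\lambda'\in\mathbb R$ and $0<\sigma\le1$,
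\begin{equation}\label{gap}
u-v_{\lambda'}\ge c\,\sigma u\qquad\text{at every point where } u>v_{\lambda'+\sigma}.
\end{equation}
For $j\ge0$ put $\lambda_j=(1-2^{-j})\lambda$, $r_j=L_0+2(1-2^{-j})$ and $h_j=2^{-j-1}$, so that $r_{j+1}=r_j+2h_j$. Define
\[
Y_j=\frac1\lambda\ \sup_{1/2\le t\le K}\int_{M\setminus B_{r_j}}(u-v_{\lambda_j})_+(t).
\]
By $L^1$ contraction, $Y_0\le1/\Lambda$.

Let $t\in[1,K]$ and $r_j+h_j\le d(x)\le r_{j+1}$, and suppose that $u(x,t)>v_{\lambda_{j+1}}(x,t)$. The ball $B_{h_j}(x)$ does not meet $B_{r_j}$. We apply \eqref{mv} to $u$ and $v_{\lambda_j}$, and use \eqref{gap} and \eqref{vol}. This gives $c\,2^{-j}\lambda\,u(x,t)^{N+1}\le C2^{nj}\lambda Y_j$, that is,
\begin{equation}\label{small}
u(x,t)^{m-1}\le C\big(2^{(n+1)j}Y_j\big)^\gamma,\qquad\gamma=\frac{m-1}{N+1}.
\end{equation}
So the excess of $u$ over $v_{\lambda_{j+1}}$ can cross this annulus only where the diffusivity is small.

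By (G2) there is $\chi:M\to[0,1]$, equal to $0$ on $B_{r_j+h_j}$ and to $1$ outside $B_{r_{j+1}}$, with $|\Delta\chi|\le C4^j$. For $t\le1$ we have $\chi u(t)=0$, by Lemma \ref{size}-i). For $t\in[1,K]$, \eqref{kato} and \eqref{small} give
\[
\int\chi\,(u-v_{\lambda_{j+1}})_+(t)\le\int_1^t\!\!\int mu^{m-1}(u-v_{\lambda_{j+1}})_+|\Delta\chi|
\le C4^j\big(2^{(n+1)j}Y_j\big)^\gamma\lambda Y_j .
\]
Therefore $Y_{j+1}\le Cb^jY_j^{1+\gamma}$, where $C$ and $b$ depend only on $n,m$. If $\Lambda$ is large, this forces $Y_j\to0$. Hence $u(\cdot,K)\le v_\lambda(\cdot,K)$ outside $B_{L_0+2}$.

Suppose that $u(x,K)>v_\lambda(x,K)$ at some $x\in B_{L_0+2}$. Since $u(x,K)\ge c$, \eqref{gap} and \eqref{mv} with $h=1$ give $c\lambda\le C\varepsilon$. This is false for large $\Lambda$. Thus $u\le v_\lambda$ on all of $M$ at time $K$, and by comparison at all later times.
\end{proof}

\begin{proposition}[From $W_2$ to $L^1$]\label{WL}
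There is $K_2\ge1$ such that
\[
\|u(K_2)-v(K_2)\|_1\le C\,W_2(u(1),v(1)).
\]
\end{proposition}

\begin{proof}
Write $W=W_2(u(1),v(1))$ and $w=u-v$. Fix $K\ge2$ such that $u,v\ge c$ on $B_{L_0+1}\times[K,2K]$, and let $K_2=2K$. We use Ole\u{\i}nik's function $\Phi(t)=\int_1^t(u^m-v^m)\,ds$. By Lemma \ref{basic}-ii) it is Lipschitz in time with values in $H^1(M)$, and $w(t)=w(1)+\Delta\Phi(t)$. Multiply by $\partial_t\Phi$, integrate, and use \eqref{loeper}:
\[
\int_1^{K_2}\!\!\int w\,(u^m-v^m)+\frac12\|\nabla\Phi(K_2)\|_2^2=\int w(1)\Phi(K_2)\le CW\|\nabla\Phi(K_2)\|_2 .
\]
So the double integral is at most $CW^2$. On this time interval $|u^m-v^m|^2\le Cw(u^m-v^m)$, and the supports have bounded volume. Hence
\begin{equation}\label{flux}
\int_1^{K_2}\!\!\int|u^m-v^m|\le CW .
\end{equation}
Since $w(1)=0$ outside $B_{L_0}$, \eqref{kato}, (G2) and \eqref{flux} give $\int_{M\setminus B_{L_0+1}}|w(t)|\le CW$ for $1\le t\le K_2$. On $B_{L_0+1}\times[K,2K]$ we have $|w|\le C|u^m-v^m|$. Thus $\int_K^{2K}\|w(t)\|_1\,dt\le CW$. The claim follows because $\|w(t)\|_1$ is nonincreasing.
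\end{proof}

For general measures in a ball, $W_2$ is bounded only by the square root of the total variation distance. The flow removes the square root.

\begin{proposition}[From $L^1$ to $W_2$]\label{LW}
There is $K_3\ge1$ such that $W_2(u(K_3),v(K_3))\le C\|\mu-\nu\|$.
\end{proposition}

\begin{proof}
Fix $T=K_3\ge K_1$ such that $u(T),v(T)\ge c$ on $B_{L_0}$, and let $\lambda=C\|\mu-\nu\|$ with $C$ as in Proposition \ref{order}. Since $\lambda$ is bounded, we may also assume that $T':=e^{-(m-1)\lambda}T\ge1$. At time $T$ we have $u\ge v_{-\lambda}$ and $v\ge u_{-\lambda}$. Therefore
\begin{equation}\label{sandwich}
|u-v|\le(u-u_{-\lambda})+(v-v_{-\lambda})\qquad\text{at time }T .
\end{equation}

Let $\varphi$ be Lipschitz. Put $\psi=|\varphi-\fint_{B_{L_0}}\varphi|$ and $\mathcal E=(\int|\nabla\varphi|^2u(T))^{1/2}$. By (G3) and Lemma \ref{size}, $\int\psi\,u(1)\le C\mathcal E$. For $s\in[1,T]$ we have $u(s)\le T^\alpha u(T)$, so Lemma \ref{basic}-ii) gives
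\[
\Big|\frac d{ds}\int\psi\,u(s)\Big|=\Big|\int\nabla\psi\cdot\nabla u^m(s)\Big|\le C\mathcal E .
\]
Now $u(T)-u_{-\lambda}(T)=u(T)-u(T')+(1-e^{-\lambda})u(T')$. It follows that $\int\psi\,(u-u_{-\lambda})(T)\le C\lambda\mathcal E$. The same argument applies to $v$. Since the masses agree, \eqref{sandwich} yields
\begin{equation}\label{dual}
\Big|\int\varphi\,(v-u)(T)\Big|\le C\lambda\Big(\int|\nabla\varphi|^2(u+v)(T)\Big)^{1/2}.
\end{equation}

We pass from this dual bound to $W_2$ by linear interpolation, as in \cite{P}. Let $a(s)=\sin^2(\pi s/2)$ and $f_s=(1-a)u(T)+a\,v(T)$, so that $(a')^2(u+v)(T)\le\pi^2f_s$. For bounded Lipschitz $\varphi$, the Hopf--Lax function $\varphi_s(y)=\inf_x\{\varphi(x)+d(x,y)^2/(2s)\}$ is Lipschitz and solves $\partial_s\varphi_s=-\frac12|\nabla\varphi_s|^2$ almost everywhere. Put $I_s=\int|\nabla\varphi_s|^2f_s$. By \eqref{dual},
\[
\int\varphi_1v(T)-\int\varphi\,u(T)=\int_0^1\frac d{ds}\Big(\int\varphi_sf_s\Big)ds\le\int_0^1\Big(C\lambda I_s^{1/2}-\frac12I_s\Big)ds\le C\lambda^2 .
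\]
By Kantorovich duality, the supremum over $\varphi$ of the left-hand side is $\frac12W_2(u(T),v(T))^2$.
\end{proof}

\section{Proof of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{LW} at scale $r$, together with Lemma \ref{basic}-iii). We get
\[
W_2(u(s),v(s))\le CD\qquad\text{for } s\ge K_3\tau(r).
\]
Let $K=2K_1K_2K_3$ and $t\ge K\tau(r)$. Put $\rho=R(t/(2K_1K_2))$. Then $\tau(\rho)\ge K_3\tau(r)$, and $\rho\ge cR(t)$ by \eqref{Rdoub}. Proposition \ref{WL} at scale $\rho$ gives
\[
\|u(s)-v(s)\|_1\le\frac{CAD}{R(t)}\qquad\text{for } s\ge\frac t{2K_1}.
\]
Now normalize at scale $R(t/K_1)\ge r$. The times $t/(2K_1)$ and $t$ become $\frac12$ and $K_1$, so Proposition \ref{order} gives \eqref{harnack}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
Let $r_j=2^{-j}R(t)$. Let $\mu_j$ be obtained from $\mu$ by moving to $o$ all the mass outside $\overline{B_{r_j}}$. By contraction, $\|S_t\mu-S_t\mu_0\|_1\le2\mu(\{d>r_0\})$. By \eqref{strict},
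\[
\|S_t\mu_j-S_t\mu_{j+1}\|_1\le\frac{Cr_j}{R(t)}\,\mu(\{r_{j+1}<d\le r_j\}),\qquad \|S_t\mu_j-U(t)\|_1\le CA2^{-j}.
\]
Summing over $j$ gives the result.
\end{proof}

The next two proofs use the following computation. Let $b$ be given by formula \eqref{profile}, with $\ell_k(t)$ replaced by a constant multiple of $t^{\beta_k}$. As a function of $(d,t)$, it solves the radial PME in dimension $k$. Since $\nabla b^m=-\frac{\beta_k}{2t}\,b\,\nabla d^2$, on $M$ we have
\begin{equation}\label{defect}
\partial_tb-\Delta b^m=\frac{\beta_k}{2t}\,b\,(\Delta d^2-2k)
\end{equation}
in the sense of distributions.

\begin{proof}[Proof of Theorem \ref{BG}]
Write $\xi(s)=n-sV'(s)/V(s)\ge0$ and $F(y)=(1-y^2)_+^{1/(m-1)}$. Let $t_j=2^{-j}t$ and $\rho_j=\ell_n(t_j)$.

Fix $j\ge0$. For $s\in[t_{j+1},t_j]$, let $b$ be as in \eqref{defect}, with $k=n$ and radius $\rho=\rho_{j+1}(s/t_{j+1})^\beta$. Then $b(t_{j+1})=\cB_n(t_{j+1})$, and $b$ is a subsolution by (G1). We have $b=c_j\rho^{-n}F(d/\rho)$ for a constant $c_j$, so the mass of $b$ is
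\[
\mathcal M(\rho)=c_j\rho^{-n}\int_0^1|F'(y)|V(\rho y)\,dy .
\]
Differentiating, and using $y^nV(\rho)\le V(\rho y)\le V(\rho)$, we obtain
\[
0\le-\rho\mathcal M'(\rho)=c_j\rho^{-n}\int_0^1|F'(y)|V(\rho y)\xi(\rho y)\,dy\le C\mathcal M(\rho)\int_0^1|F'(y)|\xi(\rho y)\,dy .
\]
In particular $b(t_j)$ has mass at most $A$. Hence its radius is at most $\rho_j$, and $b(t_j)\le\cB_n(t_j)$. By comparison, we also have $b(t_j)\le f_j:=S_{t_j-t_{j+1}}\cB_n(t_{j+1})$. Both $f_j$ and $\cB_n(t_j)$ have mass $A$. Therefore
\[
\|f_j-\cB_n(t_j)\|_1\le2\Big(A-\int b(t_j)\Big)\le\frac{CA}{\rho_{j+1}}\int_{\rho_{j+1}}^{\rho_j}\!\int_0^1|F'(y)|\xi(\rho y)\,dy\,d\rho .
\]

Let $w_j=S_{t-t_j}\cB_n(t_j)$, so that $w_0=\cB_n(t)$ and $w_{j+1}=S_{t-t_j}f_j$. By Lemma \ref{size}-i), $f_j$ and $\cB_n(t_j)$ are supported in $B_{C\rho_{j+1}}$. Thus
\[
\|w_{j+1}-w_j\|_1\le C\,\frac{\rho_{j+1}}{\rho_0}\,\|f_j-\cB_n(t_j)\|_1 .
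\]
This follows from \eqref{strict} for $j\ge1$, and is trivial for $j=0$. By \eqref{strict} and \eqref{time}, $w_j\to U(t)$ in $L^1$. Summing over $j$, we find
\[
\|U(t)-\cB_n(t)\|_1\le\frac{CA}{\rho_0}\int_0^1|F'(y)|\int_0^{\rho_0}\xi(\rho y)\,d\rho\,dy\le\frac{CA}{\rho_0}\int_0^1\frac{|F'(y)|}y\,dy\int_0^{\rho_0}\xi(s)\,ds .
\]
The integral in $y$ is finite, and the estimate follows.

If $\Theta>0$, then $\int_0^\infty\xi(s)\,ds/s=\log(1/\Theta)<\infty$. So $\rho^{-1}\int_0^\rho\xi\to0$ as $\rho\to\infty$, and we conclude by Theorem \ref{rate}.
\end{proof}

\begin{lemma}\label{upgrade}
Let $\mu$ have compact support, and assume that $\|u(t)-\cB_k(t)\|_1\to0$. Then $V(R(t))\|u(t)-\cB_k(t)\|_\infty\to0$, and \eqref{round} holds for large $t$.
\end{lemma}

\begin{proof}
Normalize at scale $R(t)$ and let $t\to\infty$. The functions $u(1)$ and $\cB_k(1)$ are supported in a ball of fixed radius. By Proposition \ref{meanvalue}, they have a fixed modulus of continuity. In view of \eqref{vol}, convergence in $L^1$ implies uniform convergence. This also gives the first inclusion in \eqref{round}.

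By Lemma \ref{size}-i) and \eqref{Rdoub}, there is a fixed $\sigma\in(0,1)$ such that $\supp u(\sigma)\subset B_{\ell_k(1)}$ for large $t$. By uniform convergence, the supremum of $p$ over $(M\setminus B_{\ell_k(1)})\times[\sigma,1]$ tends to zero. Lemma \ref{propag}, with $\rho=\varepsilon\ell_k(1)$, gives the second inclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{green}]
We normalize at a scale tending to infinity, and $o(1)$ refers to this limit. Then $V(r)\to r^k$ locally uniformly. Let $b$ be as in \eqref{defect}, with unit mass with respect to $kr^{k-1}dr$. For each fixed $s>0$ we have $\|\cB_k(s)-b(s)\|_\infty\to0$ and $\int_Mb(s)\to1$. Clearly (ii) implies (iii).

\smallskip
\emph{(i) implies (ii).} Let $\omega$ be the measure $\Delta d^2-2k$. Testing the nonnegative measure $2n-\Delta d^2$ with a Lipschitz cut-off gives
\begin{equation}\label{TV}
|\omega|(B_\rho)\le CV(2\rho)\qquad\text{for all }\rho>0 .
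\end{equation}
We claim that, for each fixed $H\in C_c([0,\infty))$,
\begin{equation}\label{claim}
\Big|\int H(d)\,\psi\,d\omega\Big|\le o(1)\big(\|\psi\|_\infty+\|\nabla\psi\|_2\big),
\end{equation}
uniformly over continuous $\psi\in H^1(M)$.

To see this, let $z=d^{2-k}/(k(k-2))-G(o,\cdot)$. Away from $o$ we have $\Delta z=-d^{-k}\omega/(2k)$. By (i), $z\to0$ uniformly on each fixed annulus. Test this equation with $\zeta^2z$, where $\zeta$ is a Lipschitz cut-off. By \eqref{TV}, we find that $\nabla z\to0$ in $L^2$ on each fixed annulus. If $H$ is Lipschitz and supported in $(0,\infty)$, then
\[
\int H(d)\psi\,d\omega=2k\int\nabla z\cdot\nabla\big(d^kH(d)\psi\big),
\]
and \eqref{claim} follows. A general $H$ is the sum of such a function, a uniformly small function, and a bounded function supported near $0$. The last two are controlled by \eqref{TV}. This proves the claim.

By Theorem \ref{rate}, it suffices to show that $\|U(1)-b(1)\|_1\to0$. Fix a small $\sigma>0$. For $s\in[\sigma,1]$ put
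\[
v(s)=S_{s-\sigma}b(\sigma),\qquad\Phi(s)=\int_\sigma^s(v^m-b^m)\,ds',\qquad H(d,s)=\int_\sigma^s\frac{\beta_k}{2s'}\,b\,ds' .
\]
By \eqref{defect}, $v-b=\Delta\Phi-H\omega$. Multiplying by $\partial_s\Phi$ and integrating, we get
\[
\int_\sigma^1\!\!\int|v-b|^{m+1}\le\int_\sigma^1\!\!\int(v-b)(v^m-b^m)\le-\int_\sigma^1\Big(\int H\,(v^m-b^m)\,d\omega\Big)ds .
\]
The inner integral on the right is bounded, by \eqref{TV}. For each $s>\sigma$ it tends to zero, by \eqref{claim} and Lemma \ref{basic}-ii). The supports lie in a ball of fixed radius, so $\int_\sigma^1\|v-b\|_1\,ds\to0$.

Choose $s\in[1-\sigma,1]$, depending on the scale, with $\|v(s)-b(s)\|_1=o(1)$. The function $b(\sigma)$ has mass $1+o(1)$ and is supported in $B_{C\sigma^{\beta_k}}$. By \eqref{strict}, $L^1$ contraction and \eqref{time},
\[
\|v(s)-U(1)\|_1\le C\sigma^{\beta_k}+C\sigma+o(1).
\]
Finally, $\|b(s)-b(1)\|_1$ is small with $\sigma$, uniformly in the scale. Letting the scale tend to infinity and then $\sigma\to0$ proves (ii).

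\smallskip
\emph{(iii) implies (i).} By Theorem \ref{rate}, Lemma \ref{upgrade} applies to $U$. We first work in the original variables. By Lemma \ref{size}, $Z_T=\int_0^TU^m\,dt$ is integrable and compactly supported. It satisfies $-\Delta Z_T=A\delta_o-U(T)$. Test this identity with the Green potential of a function in $C_c^\infty(M)$, and let $T\to\infty$. The potential vanishes at infinity and $\|U(T)\|_\infty\to0$. Hence
\begin{equation}\label{greenrep}
A\,G(o,x)=\int_0^\infty U^m(x,t)\,dt\qquad\text{for a.e. }x\in M .
\end{equation}

Now normalize at scale $d(x)$, where $x$ satisfies \eqref{greenrep} and $d(x)\to\infty$. By Lemma \ref{upgrade}, for each $s>0$ the value $U(x,s)$ tends to the value $b(1,s)$ of $b$ at $d=1$. By Lemma \ref{size}, $U(x,s)=0$ for $s\le c$, and $U(x,s)\le C/V(R(s))$ for all $s$. Fix $k'\in(2,k)$. At large scales, regular variation gives $V(r)\ge cr^{k'}$ for $r\ge1$. Therefore
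\[
U^m(x,s)\le Cs^{-m/(m-1+2/k')}\qquad\text{for } s\ge1,
\]
which is integrable at infinity. By dominated convergence, $G(o,x)\to\int_0^\infty b^m(1,s)\,ds$.

To compute the limit, let $Z(r)=\int_0^\infty b^m(r,s)\,ds$. By scaling, $Z(r)=Z(1)r^{2-k}$. The mass of $b$ in $[0,r]$ decreases from $1$ to $0$, so the radial equation gives $kr^{k-1}Z'(r)=-1$. Hence $Z(1)=1/(k(k-2))$. The normalized Green function equals $G(o,x)V(d(x))/d(x)^2$ in the original variables. This quantity is continuous in $x\ne o$, and (i) follows.
\end{proof}

\section{Applications and optimality}\label{appl}

\begin{proof}[Proof of Corollary \ref{arrival}]
The arrival times are finite by Lemma \ref{size}-iii). Let $d(x)\ge L_0\sqrt K\,r$ and $u(x,t)>0$. By Lemma \ref{size}-i), $R(t)\ge d(x)/L_0\ge\sqrt K\,r$, so $t\ge K\tau(r)$. Then \eqref{harnack} gives $v(x,e^{(m-1)\lambda}t)>0$, with $\lambda\le CD/d(x)$. Hence $T_\nu(x)\le e^{CD/d(x)}T_\mu(x)$. Exchanging $\mu$ and $\nu$ completes the proof.
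\end{proof}

\begin{proof}[Proof of Corollary \ref{shape}]
The first two assertions follow from Theorems \ref{BG} and \ref{green} and Lemma \ref{upgrade}. If $\Theta>0$, then $V(r)\sim\Theta\omega_nr^n$. The condition $\int_M\cB_n(t)=A$ then shows that $\ell_n(t)$ is asymptotic to the radius of the Euclidean Barenblatt solution of mass $A/\Theta$. The two limits follow from \eqref{profile} and from uniform convergence.
\end{proof}

For $n\ge3$ and $\Theta>0$, Theorems \ref{BG} and \ref{green} also give $G(o,x)\sim d(x)^{2-n}/(n(n-2)\omega_n\Theta)$. This is the known asymptotic formula of \cite{CM,LTW}, obtained here from the nonlinear flow.

\subsection{Optimality}\label{opt}
Let $M=\mathbb R\times N$, where $N$ is any complete manifold with $\Ric_N\ge0$. Let $h$ be the first coordinate, $o=(0,z)$ and $y=(r,z)$. For $a\in(0,A]$ consider
\[
\mu=(A-a)\delta_o+a\delta_y,\qquad\nu=A\delta_o .
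\]
Then $ar/A\le D\le2ar/A$. Since $h$ is harmonic, $\int h\,(u-v)(t)=ar$ for all $t$. For $t\ge\tau(r)$ we have $|h|\le L_0R(t)$ on the supports. Therefore
\[
\|u(t)-v(t)\|_1\ge\frac{ar}{L_0R(t)}\ge\frac{cAD}{R(t)} .
\]
This matches the $L^1$ bounds in Theorems \ref{main} and \ref{rate}. Moreover, $u(t)\le v_\lambda(t)$ implies $\|u(t)-v(t)\|_1\le2A(e^\lambda-1)$. So the size of $\lambda$ in \eqref{harnack} is optimal up to the constant, both in $t$ and in $D$.

The waiting time is also necessary. If $t\le c\tau(r)$ with $c$ small, then $v_\lambda(y,t)=0$ for all $\lambda\le1$, by Lemma \ref{size}-i). On the other hand $u(y,t)>0$, however small $a$ is. Hence \eqref{harnack} fails at such times when $a$ is small.

\end{document}
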